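\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcounter{cl}[thm]
\newtheorem{claim}[cl]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PI}{\boldsymbol\Pi}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\TD}{(\mathrm{TD})}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Pot}{\mathcal P}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Diff}{{<}\omega^2\text{-}}
\DeclareMathOperator{\Lp}{Lp}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Col}{Col}
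\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}

\title[Mice from determinacy: a short proof]{Mice with finitely many
Woodin cardinals from determinacy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short proof of a theorem of Woodin, first published by
M\"uller, Schindler and Woodin. For $n\ge1$, the determinacy of all
$\PI^1_n$ and all $\Pi^1_{n+1}$ games, together with the absence of
$\SIGMA^1_{n+2}$ $\omega_1$-sequences of distinct reals, yields an
$\omega_1$-iterable $M_n^\#$. Hence $\PI^1_{n+1}$ determinacy yields an
$\omega_1$-iterable $M_n^\#(x)$ over every real $x$.

The main new step is that certain iterable premice of height $\omega_1$
with a largest cardinal all have, up to isomorphism, a common uncountable
hull. This hull is ordinal definable, which brings weak covering into
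direct conflict with Turing determinacy.

\tableofcontents

\section*{Preface}

Determinacy and the existence of canonical inner models match level by
level. Martin \cite{Ma70} and Harrington \cite{Ha78} showed that
$\PI^1_1$ determinacy holds exactly when every real has a sharp. Martin
and Steel \cite{MaSt89} derived each higher projective level from
finitely many Woodin cardinals and a measurable above them. Neeman
\cite{Ne95,Ne02}, extending work of Woodin, reduced the hypothesis for
$\PI^1_{n+1}$ determinacy to the existence of the mice $M_n^\#(x)$.

The converse is due to Woodin. A proof was published by M\"uller,
Schindler and Woodin \cite{MSW20}, and we know of no other that covers
all $n$. The case $n=1$ is also treated in \cite{StW16}. For odd $n$, Zhu
\cite{Zh16} obtained a sharper lightface result, starting from the inner
model with $n$ Woodin cardinals constructed in \cite{MSW20}. The aim of
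this paper is a much shorter proof of the theorem of \cite{MSW20}.

\section*{Overview}

We work in $\ZFC$. A \emph{$\SIGMA^1_{n+2}$ $\omega_1$-sequence of
distinct reals} is a $\SIGMA^1_{n+2}$ relation that wellorders a set of
reals in type $\omega_1$.

\begin{thmA}[Woodin, see \cite{MSW20}]
Let $n\ge1$. Suppose that all $\PI^1_n$ games and all $\Pi^1_{n+1}$ games
are determined, and that no $\SIGMA^1_{n+2}$ $\omega_1$-sequence of
distinct reals exists. Then there is an $\omega_1$-iterable $M_n^\#$.
\end{thmA}

\begin{thmB}[Woodin, see \cite{MSW20}]
If $n\ge1$ and all $\PI^1_{n+1}$ games are determined, then there is an
$\omega_1$-iterable $M_n^\#(x)$ over every real $x$.
\end{thmB}

The plan comes from the treatment of even $n$ in
\cite[Section~3.6]{MSW20}. If a model closed under $M_{n-1}^\#$ has no
$M_n^\#$, it has a core model $K$. One codes a piece of $K$ by a real
$z$, and weak covering then contradicts the determinacy available in
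$M_{n-1}(z)$. The obstacle is that the coded piece is definable only from
$z$, while the determinacy is for ordinal definable sets. In \cite{MSW20}
this is overcome at $\omega_2$, by building a $K^c$ inside a mouse over
$z$ and proving it ordinal definable, sufficiently iterable and
universal.

We work at $\omega_1$ and obtain the ordinal definable premouse as a hull
of the coded one (Lemma~\ref{lem:hull}). The coding takes a single
c.c.c.\ forcing. This argument is the same for all $n$, and parity enters
only in the final passage from closed models to $V$. The following parts
of \cite{MSW20} are not needed: the inner model with $n$ Woodin cardinals
built in $M_{n-1}(x)$, the theory of suitable premice, the projective
correctness of mice, the Coding Lemma, the reshaping forcings, and all
$K^c$ constructions inside mice.

No result proved in \cite{MSW20} is assumed. The results we quote are
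stated in Section~\ref{sec:intro}. The deepest are the core model theorem
of Jensen and Steel and, for odd $n$, determinacy theorems of Neeman and
of Kechris and Woodin. All three are inputs to \cite{MSW20} as well.

\subsection*{Outline}
Section~\ref{sec:intro} fixes the background. In Section~\ref{sec:local}
we find $M_n^\#$ in every sufficiently large model closed under
$M_{n-1}^\#$. In Section~\ref{sec:it} we obtain an $M_n^\#$ that is
$\omega_1$-iterable in $V$. Section~\ref{sec:concl} closes the induction
on $n$.

\section{Introduction}\label{sec:intro}

\subsection{Games and Determinacy}

A \emph{cone} is a set of the form $\{y\mid y\ge_T x\}$. A set of reals
is \emph{cofinal} if it meets every cone. We use three classical results.

\begin{thm}\label{thm:dst}\leavevmode
\begin{enumerate}[(1)]
\item \textup{(Martin)} A determined Turing invariant set and its
  complement are not both cofinal.
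\item \textup{(\cite[27.14]{Ka03})} Under $\PI^1_k$ determinacy, every
  $\SIGMA^1_{k+1}$ set has the Baire property and the perfect set
  property.
\item \textup{(Moschovakis \cite[6C]{Mo09})} If $n$ is even and $\PI^1_n$
  determinacy holds, then every $\Sigma^1_{n+2}$ relation is uniformized
  by a function with $\Sigma^1_{n+2}$ graph.
\end{enumerate}
\end{thm}

\subsection{Inner Model Theory}

We assume the basic theory of premice from \cite{MS94,St10}. Premice are
built over a \emph{base}, that is, an infinite transitive
self-wellordered set. The default base is $\omega$. Reals, wellordered
sequences of reals and premice are treated as bases in the usual way. We
write $M\|\alpha$ for $M|\alpha$ without its top extender. A premouse $M$
is \emph{$k$-small} if there is no critical point $\kappa$ of an extender
on its sequence such that $M|\kappa$ has $k$ Woodin cardinals above the
base. So a $0$-small premouse has no extenders. An ordinal is
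\emph{measurable} in $M$ if it is the critical point of a total extender
on the sequence of $M$.

Iteration trees are normal. In a \emph{putative} tree the last model may
be illfounded. \emph{Fully iterable} means $\theta$-iterable for all
$\theta$.

\begin{definition}
An $a$-premouse is \emph{reduced} if it is sound and projects to $a$. In
this paper a \emph{mouse} is a countable, reduced, $\omega_1$-iterable
premouse. Two premice are \emph{comparable} if one is an initial segment
of the other.
\end{definition}

By the comparison argument \cite[3.11, 3.12]{St10}, a coiteration of two
countable premice cannot have length $\omega_1+1$, and two reduced
$a$-premice whose coiteration terminates are comparable.

Let $\T$ have limit length, and let $R=\M(\T)$ and $\delta=\delta(\T)$. A
\emph{$Q$-structure for $R$} is a $\delta$-sound premouse $Q\unrhd R$
such that $Q=R$ or $\delta$ is Woodin in $Q$, but either
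$\rho_\omega(Q)<\delta$ or some set definable over $Q$ shows that
$\delta$ is not Woodin. The following facts are standard.
\begin{enumerate}[(Q1)]
\item Comparable $Q$-structures for $R$ are equal. A $(k+1)$-small
  $Q$-structure can be reorganized as a reduced $k$-small $R$-premouse,
  and we identify the two. In this reorganization $(j+1)$-small initial
  segments become $j$-small.
\item Let $\T$ be a tree on a $(k+1)$-small premouse that is either
  reduced, or a model of $\ZFC^-$ with a largest cardinal and no Woodin
  cardinal. Then for each cofinal wellfounded branch $b$ some
  $Q\unlhd\M^\T_b$ is a $Q$-structure for $R$. If $\T^\frown b$ follows
  an iteration strategy, then $Q$ inherits its iterability as an
  $R$-premouse.
\end{enumerate}
If one side of a coiteration has stopped moving before a limit stage, its
``branch'' at that stage is the branch to its last model. With $R$ the
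common part of the coiteration, (Q2) holds for such a side too, provided
it started from a reduced premouse.

\begin{lemma}\label{lem:branch}
Let $W$ be a transitive model of $\ZFC$, let $\T\in W$ be as in
\textup{(Q2)}, and let $Q\in W$ be a $Q$-structure for $\M(\T)$. There is
at most one cofinal branch $b$ with $Q\unlhd\M^\T_b$. If it exists, it
belongs to $W$.
\end{lemma}

\begin{proof}
Uniqueness follows from the Branch Uniqueness Theorem, see
\cite[6.10, 6.12]{St10}. Existence is a $\Sigma^1_1$ statement about
codes for $\T$ and $Q$. If true, it holds in the extensions of $W$ by a
collapse making $\T$ and $Q$ countable. Uniqueness and homogeneity give
$b\in W$.
\end{proof}

\subsection{Mice with Finitely Many Woodin Cardinals}

\begin{definition}
An \emph{$m$-candidate} is a reduced premouse that is not $m$-small
although all its proper initial segments are. An $m$-candidate over $a$
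that is a mouse is denoted by $M_m^\#(a)$. Iterating its top extender
through the ordinals leaves behind $M_m(a)$. The critical points of this
iteration are the \emph{indiscernibles} of $M_m(a)$.
\end{definition}

An $m$-candidate is $(m+1)$-small. For an active $a$-premouse $N$, let
$N_k$ be its $k$-th iterate by the top extender, wellfounded or not, and
let $\kappa_k$ be the critical point of the top extender of $N_k$. Put
\[ t(N)=\{\varphi(v_0,\dots,v_{k-1})\mid
   N_k|\kappa_k\vDash\varphi(\kappa_0,\dots,\kappa_{k-1})\}, \]
where $\varphi$ may mention $a$ and its elements. We use the following
standard facts.
\begin{enumerate}[(M1)]
\item Iterations that do not drop in model preserve $t(N)$. The set
  $t(M_m^\#(a))$ is the theory of the indiscernibles of $M_m(a)$, and
  $M_m^\#(a)$ is recovered from it by an absolute term model
  construction.
\item If $G$ is generic over $M_m^\#(a)$ for a poset in $J_\omega(a)$,
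  then $M_m^\#(a)[G]$ can be reorganized as $M_m^\#(a,G)$. See
  \cite{SchSt09}.
\item Let $m\ge1$ and let $b\in M_m(a)$ be a base of rank below the least
  measurable cardinal. The levels of the fully backgrounded construction
  over $b$ in $M_m(a)$ inherit the iterability of $M_m^\#(a)$, and the
  Woodin cardinals of $M_m(a)$ are Woodin in its final model
  \cite[\S\S11, 12]{MS94}.
\end{enumerate}

From core model theory we need only the $K$ existence dichotomy. Jensen
and Steel \cite[Theorem~1.1]{JS13} write out the construction of $K$ in
$\ZFC$ below one Woodin cardinal. We use its standard relativization to
$M_{n-1}^\#$, as does \cite[Section~3.6]{MSW20}. See \cite{SchSt} for the
dichotomy relative to a mouse operator.

\begin{thm}[$K$ existence dichotomy]\label{thm:K}
Let $n\ge1$. Suppose that over every base there is a fully iterable
$(n-1)$-candidate, and that no $n$-candidate over $\omega$ is fully
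iterable. Then there is a definable proper class premouse $K$ such that
\begin{enumerate}[(1)]
\item $K$ is $n$-small and has no Woodin cardinal,
\item in every set generic extension, $K$ is fully iterable for stacks of
  normal trees, and
\item $(\lambda^+)^K=\lambda^+$ for every singular strong limit cardinal
  $\lambda$.
\end{enumerate}
The same holds with any countable base in place of $\omega$.
\end{thm}

\subsection{Mice and Determinacy}

Here $\Game^{(m)}$ is the $m$-fold game quantifier and $\Diff\Pi^1_1$ is
the difference hierarchy below $\omega^2$. Parts (2)--(4) are used only
in the step for odd $n$.

\begin{thm}\label{thm:md}\leavevmode
\begin{enumerate}[(1)]
\item \textup{(Harrington \cite{Ha78})} Under $\PI^1_1$ determinacy every
  real, and hence every countable base, has a sharp.
\item \textup{(Martin \cite{Ma08})} If every real has a sharp, then
  $\{x\mid\varphi\in t(x^\#)\}$ belongs to $\Game(\Diff\Pi^1_1)$ for each
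  formula $\varphi$.
\item \textup{(Neeman \cite[Theorem~2.5]{Ne95}, Martin for $m=0$)} If
  $M_m^\#(x)$ exists for all reals $x$, then all
  $\Game^{(m)}(\Diff\PI^1_1)$ games are determined.
\item \textup{(Kechris and Woodin \cite[Theorem~1.10 and p.~369]{KW08})}
  Let $n$ be odd. If all $\Game^{(n-1)}(\Diff\PI^1_1)$ games and all
  $\Delta^1_{n+1}$ games are determined, then so are all
  $\Game^{(n)}(\Diff\Pi^1_1)$ games.
\end{enumerate}
\end{thm}

\section{Models Containing $M_n^\#$ from Determinacy Hypotheses}
\label{sec:local}

\subsection{Introduction}

In Sections~\ref{sec:local} and~\ref{sec:it} we fix $n\ge1$ and assume
the following. The first hypothesis will be supplied by induction.
\begin{enumerate}[(H1)]
\item $M_{n-1}^\#(a)$ exists for every countable base $a$.
\item There is no $\SIGMA^1_{n+2}$ $\omega_1$-sequence of distinct reals.
\item All $\PI^1_n$ games and all $\Pi^1_{n+1}$ games are determined.
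\end{enumerate}
Write $F(a)=M_{n-1}^\#(a)$. Lemma~\ref{lem:plaus} will show that this
mouse is unique.

\begin{definition}
A \emph{closed model} is a transitive $W\subseteq\HC$ of height
$\omega_1$ that is closed under $F$ and satisfies $\ZFC$ in the language
with a symbol for $F\res W$.
\end{definition}

\begin{thm}\label{thm:local}
There is a real $x_0$ such that every closed model $W$ with $x_0\in W$
contains an $n$-candidate that is fully iterable in $W$.
\end{thm}

\subsection{Preliminaries}

The first lemma abstracts the model constructions in
\cite[Sections~3.5, 3.6]{MSW20}. It is the only direct use of (H2).

\begin{lemma}\label{lem:closure}
Let $G$ be a total function from bounded subsets of $\omega_1$ to bounded
subsets of $\omega_1$ whose graph is $\SIGMA^1_{n+2}$ in the codes. Every
real $x$ lies in a transitive $W\subseteq\HC$ of height $\omega_1$ such
that $W$ is closed under $G$ and $(W,\in,G\res W)\vDash\ZFC$.
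\end{lemma}

\begin{proof}
Let $A=\{(c,\xi)\mid\xi\in G(c)\}$ and $W=L_{\omega_1}[A,x]$. Each $G(c)$
is bounded, so $W$ is closed under $G$. A countable structure is
isomorphic to a limit level of this hierarchy iff it is wellfounded, has
the appropriate first order properties, and its predicate is right about
$G(c)$ for each of its countably many sets of ordinals $c$. This is a
$\SIGMA^1_{n+2}$ condition.

Suppose that some $\gamma<\omega_1$ had uncountably many subsets in $W$.
Their order of construction, moved to $\Pot(\omega)$ by a fixed bijection
between $\gamma$ and $\omega$, would contradict (H2). So
$\Pot(\gamma)\cap W$ is contained in a countable level, which gives the
Power Set Axiom. The other axioms follow from the regularity of
$\omega_1$.
\end{proof}

Bases, premice, trees and branches can be coded by sets of ordinals, and
we apply the lemma to functions on such objects without further comment.

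The next notion is a variant of the $\Pi^1_k$-iterability of Steel
\cite{St95}.

\begin{definition}
Let $N$ be a countable reduced premouse. It is \emph{$0$-plausible} if it
is $0$-small. A putative tree $\T$ is \emph{$k$-guided} if for each limit
$\lambda<\operatorname{lh}(\T)$ some $k$-plausible $Q$-structure for
$\M(\T\res\lambda)$ is an initial segment of $\M^\T_\lambda$. The
premouse $N$ is \emph{$(k+1)$-plausible} if it is $(k+1)$-small and every
countable $k$-guided putative tree $\T$ on $N$ satisfies:
\begin{enumerate}[(i)]
\item if $\T$ has a last model, that model is wellfounded, and
\item if $\T$ has limit length and $Q$ is a $k$-plausible $Q$-structure
  for $\M(\T)$, then $Q\unlhd\M^\T_b$ for some cofinal branch $b$.
\end{enumerate}
\end{definition}

By induction, being $k$-plausible is $\Pi^1_{k+1}$ in the codes. Indeed,
in the definition of $(k+1)$-plausibility, $k$-plausibility occurs only
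as a hypothesis under universal quantifiers, and the conclusions are
$\Pi^1_1$ or $\Sigma^1_1$.

\begin{lemma}\label{lem:plaus}
Let $k\le n+1$. Every $k$-small $a$-mouse $M$ is $k$-plausible, and it is
comparable with every $k$-plausible $a$-premouse $N$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Let $k>0$ and let $\Sigma$ be an
$\omega_1$-strategy for $M$. If $\T$ follows $\Sigma$ and has countable
limit length, the $Q$-structure given by $\Sigma(\T)$ is a $(k-1)$-small
mouse. By induction and (Q1), it is the unique $(k-1)$-plausible
$Q$-structure for $\M(\T)$. By Lemma~\ref{lem:branch}, the countable
$(k-1)$-guided putative trees on $M$ are therefore exactly those that
follow $\Sigma$. So $M$ is $k$-plausible, and $\Sigma$ is $\PI^1_k$ in
the codes.

Apply Lemma~\ref{lem:closure} to $\Sigma$, extended by the value
$\emptyset$, and to a real coding $M$ and $N$. Coiterate $M$ and $N$ in
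the resulting model $W$, using $\Sigma$ for $M$. At a limit stage the
$M$-side provides a $Q$-structure $Q\in W$ for the common part, and $Q$
is $(k-1)$-plausible. If the $N$-side needs a branch, we take the one
that (ii) provides for $Q$. It lies in $W$ by Lemma~\ref{lem:branch}. The
tree on $N$ remains $(k-1)$-guided, so its models are wellfounded by (i).
As $\omega_1^W$ is countable in $V$, the process cannot break down at any
stage $\le\omega_1^W$. Hence it terminates, and $M$ and $N$ are
comparable.
\end{proof}

In particular $M_m^\#(a)$ is unique for $m\le n$ when it exists. Also
$F(a)$ is the only $n$-plausible $(n-1)$-candidate over $a$, so the graph
of $F$ is $\Pi^1_{n+1}$. By Lemma~\ref{lem:closure}, \emph{every real
lies in a closed model}.

\begin{lemma}\label{lem:closed}
Let $W$ be closed, $m<n$, and $a\in W$ a base. Then $M_m^\#(a)$ is fully
iterable in $W$. If a reduced $a$-premouse is fully iterable in $W$ and
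has only $m$-small proper initial segments, it is an initial segment of
$M_m^\#(a)$.
\end{lemma}

\begin{proof}
We have $M_m^\#(a)\unlhd F(a)\in W$, and every tree $\T\in W$ is
countable in $V$. By Lemma~\ref{lem:plaus}, the strategy of $M_m^\#(a)$
chooses the branch whose $Q$-structure is an initial segment of
$F(\M(\T))$. By Lemma~\ref{lem:branch}, $W$ is closed under this strategy
and defines it. The second statement follows by comparison in $W$.
\end{proof}

For $m<n$ let $\Lp_m(a)=M_m(a)|(|a|^+)^{M_m(a)}$. By
Lemma~\ref{lem:plaus}, this is the union of the $m$-small $a$-mice. A
base $b\in M_m(a)$ is \emph{low} there if its rank is below the least
measurable cardinal of $M_m^\#(a)$, counting the top extender. The next
lemma is folklore.

\begin{lemma}\label{lem:rel}
Let $m<n$ and let $b$ be low in $M_m(a)$. Uniformly in $a$ and $b$, the
model $M_m(a)$ defines from $b$ a proper class $b$-premouse $M^*$ such
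that $M^*|(|b|^+)^{M^*}=\Lp_m(b)$ and the theory in $M^*$ of the
indiscernibles of $M_m(a)$ is $t(M_m^\#(b))$. In particular $M_m(a)$
defines the function $b\mapsto\Lp_m(b)$ on its low bases.
\end{lemma}

\begin{proof}
For $m=0$ take $L(b)$. For $m>0$ run the construction of (M3). If some
level is not $m$-small, the core of the first such level is $M_m^\#(b)$,
and we take $M^*=M_m(b)$.

Otherwise let $M^*$ be the final model, and coiterate it with $M_m(b)$ in
a closed model containing $a$. Both premice are $m$-small and have $m$
Woodin cardinals. So no disagreement remains once a non-dropping side has
been lined up past its largest Woodin cardinal, and the coiteration
terminates just as for set premice. A non-dropping side ends in an
initial segment of the other. Thus neither side drops and the last models
are equal. The iteration maps have critical points above $b$. They fix a
proper class of cardinals, which are indiscernibles of both $M_m(a)$ and
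$M_m(b)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:generic}
Every poset in a closed model $W$ has $W$-generic filters $g$ in $V$, and
each such $W[g]$ is closed.
\end{lemma}

\begin{proof}
Generics exist because power sets in $W$ are countable. Given a base
$b\in W[g]$, take a base $a\in W$ containing the poset and a name for
$b$. By (M2), $F(a,g)\in W[g]$, and $b$ is low in $M_{n-1}(a,g)$.
Lemma~\ref{lem:rel} and (M1) compute $F(b)$ from $F(a,g)$ and $b$. So
$W[g]$ is closed under $F$ and defines it from $F\res W$ and $g$.
\end{proof}

\subsection{Turing Determinacy in $M_{n-1}(z)$}

For the rest of this section write $M(a)=M_{n-1}(a)$ and
$\Lp=\Lp_{n-1}$. A transitive set $H$ is \emph{undecided} if some Turing
invariant $A\subseteq\mathbb R\cap H$ is definable over $(H,\in)$ from
ordinals, and both $A$ and its complement are $\le_T$-cofinal in
$\mathbb R\cap H$. In that case let $A_H$ be the witness with the least
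definition, in a fixed canonical wellorder of formulas with ordinal
parameters. Let $\TD$ be the statement that $H_{\omega_2}$ is not
undecided.

The following is a weak form of \cite[Lemma~2.3]{MSW20}. The method of
the least counterexample is that of Kechris and Solovay \cite{KS85}.

\begin{lemma}\label{lem:TD}
There is a real $x_0$ such that $M(z)\vDash\TD$ for all $z\ge_T x_0$.
\end{lemma}

\begin{proof}
A \emph{$z$-frame} consists of a countable undecided $H$ with $z\in H$
and a family $(N_y\mid y\in H,\ y\ge_T z)$, where $N_y$ is an
$(n-1)$-plausible $y$-premouse having an initial segment with universe
$H$. The frame is \emph{true} if every $N_y$ is a mouse. It is
\emph{minimal} if its restriction to no $\bar H\in H$ is a $z$-frame.

\begin{claim}
If $\TD$ fails in $M(z)$, there is a true $z$-frame.
\end{claim}

\begin{proof}
Let $H^*=(H_{\omega_2})^{M(z)}$, and let $y\in H^*$ with $y\ge_T z$. No
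extender of $M(y)$ overlaps $\omega_1^{M(y)}$. Hence
$M(y)|\omega_2^{M(y)}$ is $\Lp(\Lp(y))$, reorganized over $y$, and its
universe is $(H_{\omega_2})^{M(y)}$. Two applications of
Lemma~\ref{lem:rel} show that this universe is contained in $H^*$. Since
$z\in M(y)$, the reverse inclusion holds for the same reason. So all the
premice $M(y)|\omega_2^{M(y)}$ have universe $H^*$, and their family
belongs to $M(z)$.

In $M(z)$ take a countable transitive $H$ and a map $\pi\colon H\to H^*$
that is elementary with respect to a predicate for this family, and whose
range contains $z$ and the parameters defining $A_{H^*}$. Then $H$ is
undecided. Fix $y\in H$ with $y\ge_T z$. The set $H$ is the universe of a
$y$-premouse $\bar N$ which $\pi$ embeds into $M(y)|\omega_2^{M(y)}$. Put
$\alpha=\crit(\pi)=\omega_1^H$ and $R=\bar N|\alpha=M(y)|\alpha$. Let
$N_y$ be the least reduced initial segment of $M(y)$ extending $R$. It is
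not a proper initial segment of $\bar N$, since $\alpha$ is uncountable
in $\bar N$.

The ordinal $\alpha$ is the $\omega_1$ of both $\bar N$ and $N_y$, so
both are $R$-premice. As such, $N_y$ is a mouse. So are cofinally many
proper initial segments of $\bar N$, namely those that project to
$\alpha$, because $\pi$ embeds them into levels of $M(y)$. By
Lemma~\ref{lem:plaus} these are comparable with $N_y$, and hence are
initial segments of it. Thus $H$ is the universe of an initial segment of
$N_y$.
\end{proof}

\begin{claim}
If there is a true $z$-frame, then there is a minimal true one, and all
minimal $z$-frames have the same first component $H_z$.
\end{claim}

\begin{proof}
A true frame $(H,\vec N)$ with $H$ of least height is minimal. Let
$(H',\vec N')$ be any minimal $z$-frame. By Lemma~\ref{lem:plaus}, $N_y$
and $N'_y$ are comparable whenever both are defined. Taking $y=z$ gives
$H=H'$, $H\in H'$ or $H'\in H$. If $H\in H'$, comparability shows that
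$(H',\vec N')$ restricts to a $z$-frame on $H$, against minimality. The
case $H'\in H$ is symmetric.
\end{proof}

Let $B$ be the set of reals $z$ such that $z\in A_H$ for some minimal
$z$-frame $(H,\vec N)$. This set is Turing invariant. It is
$\Sigma^1_{n+1}$, because $(n-1)$-plausibility is $\Pi^1_n$ and all other
requirements on a code for the frame are $\Pi^1_1$.

Suppose that the lemma fails, and let $x$ be any real. By Claim~1, some
$z\ge_T x$ has a true frame. Choose such a $z$ with $H_z$ of least
height. If $y\in H_z$ and $y\ge_T z$, a true $z$-frame on $H_z$ gives a
true $y$-frame on $H_z$, which is minimal by the choice of $z$. Thus
$H_y=H_z$, and by Claim~2,
\[ y\in B\iff y\in A_{H_z}. \]
Both alternatives occur for such $y$. So $B$ and its complement are
cofinal, contrary to (H3) and Theorem~\ref{thm:dst}(1).
\end{proof}

\subsection{Thick Premice}

Let $P\vDash\ZFC^-$ be a passive premouse with a largest cardinal
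$\lambda^P$. Call a limit ordinal $\alpha\in P$ a \emph{continuity point}
of $P$ if $\cf^P(\alpha)$ is not measurable in $P$. Along a non-dropping
branch of a tree on $P$, the critical point of each extender is
measurable in the model to which it is applied, and in particular lies
below the largest cardinal of that model. Consequently the iteration map,
which is elementary, is continuous at every continuity point.

\begin{definition}
Let $\kappa$ be regular and uncountable. A premouse $P$ as above is
\emph{$\kappa$-thick} if it has height $\kappa$, and $\lambda^P$ as well
as club many $\alpha<\kappa$ are continuity points of $P$.
\end{definition}

\begin{lemma}\label{lem:height}
Let $P$ as above have regular uncountable height $\kappa$, and let
$\lambda^P$ be a continuity point. In a tree on $P$ of length $<\kappa$,
every model reached with a drop has size $<\kappa$, and every other model
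has height $\kappa$.
\end{lemma}

\begin{proof}
We use induction on the index of the model. The extenders used earlier
have lengths bounded below $\kappa$. After a drop we take ultrapowers of
a structure of size $<\kappa$, which gives the first assertion.

Let $i\colon P\to P'$ be a non-dropping iteration map. It is continuous
at $\lambda^P$ and its generators lie below $i(\lambda^P)$. So each
ordinal below $i(\lambda^P)$ has the form $i(f)(s)$, where $s$ is a
finite set of generators and $f\colon[\mu]^{|s|}\to\mu$ is in $P$ for
some $\mu<\lambda^P$. By acceptability $f\in P|\lambda^P$. Hence
$i(\lambda^P)<\kappa$. As this is the largest cardinal of $P'$, the
height of $P'$ is $\kappa$.
\end{proof}

The next lemma is the main point of the paper. Its proof transfers to
$\omega_1$ the idea behind Steel's definition of $K$ as an intersection
of thick hulls \cite[\S5]{St96}.

\begin{lemma}[$\ZFC+\mathrm{CH}$]\label{lem:hull}
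If there is an $(\omega_1+1)$-iterable $\omega_1$-thick premouse, then
$\TD$ fails.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of all such premice. It is definable over
$H_{\omega_2}$. For under $\mathrm{CH}$ a strategy for countable trees is
an element of $H_{\omega_2}$, and it extends to an
$(\omega_1+1)$-strategy iff each of its trees of length $\omega_1$ has a
cofinal branch.

\begin{claim}
Any $P,P'\in\mathcal K$ have a common non-dropping iterate of height
$\omega_1$.
\end{claim}

\begin{proof}
Coiterate them. If this terminates at a countable stage, the last model
of a non-dropping side is an initial segment of the other last model, and
Lemma~\ref{lem:height} gives the claim.

Suppose that the coiteration reaches stage $\omega_1$. Its common part
has height $\omega_1$ and no largest cardinal. By
Lemma~\ref{lem:height} it is not an initial segment of a model with
countable index. So both sides move cofinally often.

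On either side, consider the models $\M_\alpha$ on the branch to
$\omega_1$ beyond its last drop. Let $S_\alpha=\M_\alpha$ if the branch
drops, and $S_\alpha=\M_\alpha|\lambda^{\M_\alpha}$ otherwise. For
$\alpha<\omega_1$ the structure $S_\alpha$ is countable. It contains the
next critical point on the branch together with all its subsets in
$\M_\alpha$. At limits, including $\omega_1$, $S_\alpha$ is the direct
limit of its predecessors.

This is all that the usual termination argument needs. Take an elementary
$\pi\colon\bar H\to H_\theta$, with $\theta$ large, $\bar H$ countable
and transitive, and both trees in the range. Then $\alpha=\crit(\pi)$
lies on both branches. On each side $\pi(S_\alpha)=S_{\omega_1}$, and
$\pi$ agrees on $S_\alpha$ with the branch embedding. So the first
extenders used after $\alpha$ on the two branches have critical point
$\alpha$ and are compatible. This is impossible in a coiteration, as in
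\cite[3.11]{St10}.
\end{proof}

For $P\in\mathcal K$ and a club $C\subseteq\omega_1$, let $\Hull^P(C)$ be
the elementary substructure of elements definable in $P$ from members of
$C$.

\begin{claim}
There is a club $C_P$ such that $\Hull^P(D)=\Hull^P(C_P)$ for every club
$D\subseteq C_P$.
\end{claim}

\begin{proof}
For each $\eta<\lambda^P$ that is omitted by the hull of some club, pick
such a club. Let $C_P$ be the intersection of these countably many clubs.
If $D\subseteq C_P$ is club, the hulls of $D$ and $C_P$ agree below
$\lambda^P$. Given $w\in\Hull^P(C_P)$, choose $\gamma\in D$ with
$w\in P|\gamma$, and let $e$ be the $P$-least injection of $P|\gamma$
into $\lambda^P$. Then $e\in\Hull^P(D)$ and
$e(w)\in\Hull^P(C_P)\cap\lambda^P\subseteq\Hull^P(D)$. Hence
$w\in\Hull^P(D)$.
\end{proof}

Let $i\colon P\to R$ and $j\colon P'\to R$ be as in Claim~1. Club many
$\alpha$ are closed under $i$ and $j$ and are continuity points of $P$
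and $P'$. Such $\alpha$ are fixed by both maps. If
$D\subseteq C_P\cap C_{P'}$ is a club of common fixed points, then
\[ \Hull^P(C_P)=\Hull^P(D)\cong\Hull^R(D)\cong\Hull^{P'}(D)
   =\Hull^{P'}(C_{P'}). \]
So the transitive collapse $P^*$ of $\Hull^P(C_P)$ depends neither on $P$
nor on $C_P$. It is therefore definable over $H_{\omega_2}$ without
parameters. It has height $\omega_1$ and a largest cardinal
$\mu<\omega_1$.

We finish with Ulam's argument. For $\alpha<\omega_1$ let $e_\alpha$ be
the $P^*$-least injection of $\alpha$ into $\mu$. Let $\alpha(x)$ be the
least ordinal not recursive in $x$. For $\beta<\omega_1$ and $\eta<\mu$
put
\[ A_{\beta,\eta}=\{x\mid\beta<\alpha(x)\text{ and }
   e_{\alpha(x)}(\beta)=\eta\}. \]
These sets are Turing invariant and definable over $H_{\omega_2}$ from
ordinals. For fixed $\beta$ their union contains a cone. If $\TD$ holds,
then some $A_{\beta,\eta(\beta)}$ contains a cone, since countably many
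cones have a common subcone. Choose $\beta\ne\beta'$ with
$\eta(\beta)=\eta(\beta')$. The two corresponding sets are disjoint and
both contain cones, which is absurd.
\end{proof}

\subsection{$M_n^\#$ in a Closed Model}

The proof below uses the almost disjoint coding of Jensen and Solovay
\cite{JSo70}. In \cite{MSW20} and \cite{SzW26} such a coding over a mouse
is prepared by a reshaping forcing. We avoid this by stopping at the
first ordinal at which reshaping would be needed.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $x_0$ from Lemma~\ref{lem:TD}. Suppose that $W$ is closed,
$x_0\in W$, and no $n$-candidate is fully iterable in $W$. By
Lemma~\ref{lem:closed}, Theorem~\ref{thm:K} applies in $W$ and yields
$K$. Let $\lambda=\beth_\omega^W$ and
$\kappa=(\lambda^+)^W=(\lambda^+)^K$.

\medskip\noindent\textbf{Step 1: A $\kappa$-thick premouse.}
Work in $W$. We use the following observation twice.
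\begin{enumerate}
\item[$(\dagger)$] Let $j\colon N\to N'$ be the ultrapower of a premouse
  by its order zero measure on $\nu$. If $\cf^N(\gamma)=\nu$ and
  $j[\gamma]\subseteq\gamma$, then $\cf^{N'}(\gamma)=\nu$, and $\nu$ is
  not measurable in $N'$.
\end{enumerate}
Indeed, if $f\in N$ maps $\nu$ increasingly and cofinally into $\gamma$,
so does $j(f)\res\nu=j\circ f$, which is in $N'$.

If $\cf^K(\lambda)$ is below $\lambda$ and measurable in $K$, let
$j\colon K\to K'$ be the ultrapower by the order zero measure on it. Then
$j[\lambda]\subseteq\lambda$, as $\lambda$ is a strong limit. Moreover
$(\lambda^+)^{K'}=\kappa$, since $X\mapsto j(X)\cap\lambda$ is injective
on $\Pot(\lambda)\cap K$. In all other cases let $K'=K$. Put
$P_0=K'|\kappa$. Its largest cardinal is $\lambda$, and this is a
continuity point, by $(\dagger)$ in the first case.

Let $(\nu_\beta\mid\beta<\theta)$ list the measurable cardinals of $P_0$
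in increasing order, so $\theta\le\lambda$. Form the linear iteration
$(P_\beta,i_{\beta\beta'}\mid\beta\le\beta'\le\theta)$ that uses at stage
$\beta$ the order zero measure on $i_{0\beta}(\nu_\beta)$. Let
$P=P_\theta$. All $P_\beta$ have height $\kappa$ by
Lemma~\ref{lem:height}, and $\lambda^P$ is a continuity point of $P$ by
elementarity.

Club many limit ordinals $\gamma<\kappa$ are closed under all
$i_{\beta\beta'}$. Fix one. If $\gamma$ is a continuity point of some
$P_\beta$, then $i_{\beta\theta}(\gamma)=\gamma$, so it is one of $P$. If
it is not one of $P_0$, then $\cf^{P_0}(\gamma)=\nu_\beta$ for some
$\beta$. The critical points used before stage $\beta$ are below the
corresponding images of $\nu_\beta$, so $i_{0\beta}$ is continuous at
$\gamma$ and fixes it. By $(\dagger)$, $\gamma$ is then a continuity
point of $P_{\beta+1}$.

Thus $P$ is $\kappa$-thick. By Theorem~\ref{thm:K} it is $n$-small, has
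no Woodin cardinal, and is fully iterable in every set generic extension
of $W$.

\medskip\noindent\textbf{Step 2: Coding an initial segment of $P$.}
Let $(\gamma_\alpha\mid\alpha<\kappa)$ enumerate a club of continuity
points $\gamma$ with $P\|\gamma\prec P$. Let $g$ be
$\Col(\omega,\lambda)$-generic over $W$ and work in the closed model
$W[g]$, where $\kappa=\omega_1$. Choose $r_\alpha\subseteq\omega$ coding
$x_0$ and $P\|\gamma_\alpha$. Recursively put
\[ b_\alpha=((r_\beta,d_\beta)\mid\beta<\alpha), \]
and let $d_\alpha\in2^\omega$ be the least code in $\Lp(b_\alpha)$ for a
wellorder of type $\omega+\alpha$. Stop at the first $\xi$ for which
there is no such code, and put $b=b_\xi$. We have $\xi\le\kappa$, because
$\kappa$ is uncountable in $W[g]$. By construction
$\xi=\omega_1^{M(b)}$.

The sets $D_{\alpha,k}=\{(k,d_\alpha\res l)\mid l<\omega\}$, for
$\alpha<\xi$ and $k<\omega$, are pairwise almost disjoint. Almost
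disjoint forcing is c.c.c.\ in $M(b)$ and adds a set
$c\subseteq\omega\times2^{<\omega}$ such that
\begin{equation}\label{eq:code}
k\in r_\alpha\iff c\cap D_{\alpha,k}\text{ is finite}.
\end{equation}
Choose an $M(b)$-generic $G$ for it in a generic extension $W'$ of $W[g]$
in which $F(b)$ is countable. Let $z=c\oplus x_0$. By (M2),
$M(b)[G]=M(b,G)$. This model contains $\Lp(z)$ by Lemma~\ref{lem:rel}, so
$\omega_1^{M(z)}\le\xi$.

Conversely, $M(z)$ can repeat the recursion. From $b_\alpha$ it computes
$\Lp(b_\alpha)$ by Lemma~\ref{lem:rel}, then $d_\alpha$, and then
$r_\alpha$ by \eqref{eq:code}. The lemma applies at every stage
$\alpha\le\xi$, since the codes $d_\beta$ make all $\beta<\alpha$
countable in $M(z)$, so that $b_\alpha$ is low. Hence $b\in M(z)$ and
$\omega_1^{M(z)}=\xi$.

For $\alpha<\xi$ we now have $\alpha\le\gamma_\alpha<\xi$. Therefore
\[ \bar P=\bigcup_{\alpha<\xi}P\|\gamma_\alpha\prec P \]
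has height $\xi$ and belongs to $M(z)$. It is $\omega_1$-thick there, as
witnessed by the club $\{\gamma_\alpha\mid\alpha<\xi\}$.

\medskip\noindent\textbf{Step 3: Iterability in $M(z)$.}
Since $\bar P\prec P$, it is fully iterable in the closed model $W'$, say
by $\Sigma$. Let $\T\in M(z)$ follow $\Sigma$ and have limit length
$\le\xi$. By (Q1) and (Q2), $\Sigma(\T)$ gives a $Q$-structure that is
$(n-1)$-small over $\M(\T)$ and fully iterable in $W'$. By
Lemma~\ref{lem:closed} it is an initial segment of $\Lp(\M(\T))$. So
$M(z)$ can identify it by Lemma~\ref{lem:rel}, and can then identify
$\Sigma(\T)$ by Lemma~\ref{lem:branch}. Thus $\bar P$ is
$(\omega_1+1)$-iterable in $M(z)$.

The model $M(z)$ satisfies $\ZFC+\mathrm{CH}$, so $\TD$ fails there by
Lemma~\ref{lem:hull}. As $z\ge_T x_0$, this contradicts
Lemma~\ref{lem:TD}.
\end{proof}

\section{Proving Iterability in $V$}\label{sec:it}

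We keep (H1)--(H3) and fix $x_0$ as in Theorem~\ref{thm:local}. The
candidate given by that theorem might depend on $W$. We now find one that
is $\omega_1$-iterable in $V$.

\subsection{Failures of Iterability}

\begin{definition}
Let $N$ be an $n$-candidate over $\omega$. A putative tree $\T$ on $N$ is
\emph{correct} if for each limit $\lambda<\operatorname{lh}(\T)$ some
$Q$-structure for $\M(\T\res\lambda)$ is an initial segment of both
$F(\M(\T\res\lambda))$ and $\M^\T_\lambda$. A \emph{failure} of $N$ is a
countable correct putative tree $\T$ on $N$ that either has an illfounded
last model, or has limit length and no cofinal branch $b$ for which
$\T^\frown b$ is correct.
\end{definition}

A candidate without failures is $\omega_1$-iterable. Being a failure of
$N$ is $\Sigma^1_{n+2}$ in the codes: one asserts that the countably many
relevant values of $F$ exist, and the remaining conditions are Boolean
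combinations of $\Sigma^1_1$ statements.

\begin{lemma}\label{lem:nofail}
If an $n$-candidate $N$ is fully iterable in a closed model $W$, then no
failure of $N$ belongs to $W$.
\end{lemma}

\begin{proof}
The $Q$-structures given by the strategy of $N$ in $W$ are fully iterable
in $W$, and by (Q1) their proper initial segments are $(n-1)$-small. By
Lemma~\ref{lem:closed}, trees following the strategy are therefore
correct. By Lemma~\ref{lem:branch} and induction on length, every correct
putative tree in $W$ follows the strategy. So it is not a failure.
\end{proof}

\subsection{A Comparison Game}

The link between $t(M_m^\#(x))$ and the game quantifier, and the idea of
letting the players compete with premice, are known. See \cite{Ne95,Ne02}.
We give a proof because we need a version for closed models.

\begin{lemma}\label{lem:game}
Let $1\le m\le n$. For each formula $\varphi$ there is a formula
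$\varphi^*$ with the following property. Let $G^m_\varphi(x)$ be the game
in which \textup{I} builds a real $u$, \textup{II} builds a real $v$, and
\textup{I} wins iff
\[ \varphi^*\in t(M_{m-1}^\#(x\oplus u\oplus v)). \]
Suppose that $W$ is closed and $w\in W$ codes an $m$-candidate $N$ over
$x$ that is fully iterable in $W$. If $\varphi\in t(N)$, then \textup{I}
wins every run $(w,v)$ with $v\in W$. Otherwise \textup{II} wins every
run $(u,w)$ with $u\in W$.
\end{lemma}

\begin{proof}
We first describe the winner of a run. The first player to violate a
requirement loses, and ties go against I. The reals $u$ and $v$ must code
$m$-candidates $N_{\mathrm I}$ and $N_{\mathrm{II}}$ over $x$ with
$\varphi\in t(N_{\mathrm I})$ and $\varphi\notin t(N_{\mathrm{II}})$.
These are then coiterated, and each player's models must be wellfounded.
At a limit stage with common part $R$ there are two cases.
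\begin{enumerate}[(a)]
\item Some $Q\lhd\Lp_{m-1}(R)$ is a $Q$-structure for $R$. Then each side
  must have a branch whose model has $Q$ as an initial segment, and it
  continues with that branch.
\item There is no such $Q$. Then the process stops, and I wins iff
  $\varphi\in t(M_{m-1}^\#(R))$. Here $M_{m-1}^\#(R)$ is read as a
  structure over $x$, by joining its extender sequence to that of $R$.
\end{enumerate}

By Lemmas~\ref{lem:rel} and~\ref{lem:branch}, the model
$M_{m-1}(x\oplus u\oplus v)$ can carry out this process up to and
including its own $\omega_1$. The coiteration cannot terminate, because
distinct $m$-candidates are not comparable. Nor can it reach length
$\omega_1+1$ in that model. So a winner is declared by then. By
Lemma~\ref{lem:rel}, the test in (b) is a statement of the model about
its indiscernibles. This gives $\varphi^*$.

Now suppose that the player named in the lemma plays $w$ and the opponent
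plays a real of $W$. The process then takes place in $W$. We show by
induction that the tree on $N$ follows the strategy of $N$ in $W$, so
that this player violates no requirement. At a limit stage let $N^*$ be
the model given by the strategy, and let $Q^*\unlhd N^*$ be its
$Q$-structure for $R$. By (Q1) and Lemma~\ref{lem:closed},
$Q^*\unlhd M_{m-1}^\#(R)$. If this initial segment is proper, case (a)
applies with $Q=Q^*$ and the induction continues.

Otherwise $Q^*=M_{m-1}^\#(R)$, and case (b) applies by (Q1). As the
height of $R$ is Woodin in $Q^*$, the premouse $Q^*$ is not $m$-small
over $x$. All proper initial segments of iterates of $N$ are $m$-small,
and so are all iterates reached with a drop in model. Hence $Q^*=N^*$ and
there is no such drop. By (M1), $t(Q^*)=t(N)$, so (b) is decided in
favour of the player of $w$.
\end{proof}

\begin{cor}\label{cor:complexity}
For each $m<n$ and each formula $\varphi$, the set
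$\{x\mid\varphi\in t(M_m^\#(x))\}$ belongs to
$\Game^{(m+1)}(\Diff\Pi^1_1)$.
\end{cor}

\begin{proof}
For $m=0$ this is Theorem~\ref{thm:md}(2). Let $0<m<n$ and let $w$ code
$M_m^\#(x)$. Every real lies together with $w$ in a closed model. So by
Lemmas~\ref{lem:closed} and~\ref{lem:game}, playing $w$ is a winning
strategy in $G^m_\varphi(x)$, for I if $\varphi\in t(M_m^\#(x))$ and for
II otherwise. Now apply the induction hypothesis to the payoff set.
\end{proof}

\subsection{$M_n^\#$ for Odd $n$}

\begin{thm}\label{thm:odd}
If $n$ is odd, some $n$-candidate is $\omega_1$-iterable.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:complexity}, the games $G^n_\varphi(0)$ have payoff
sets in $\Game^{(n)}(\Diff\Pi^1_1)$. They are determined by (H1), (H3)
and parts (3) and (4) of Theorem~\ref{thm:md}. Let $x_1\ge_T x_0$ compute
a winning strategy for each of them.

Let $W$ be closed with $x_1\in W$, and let $N_W$ be an $n$-candidate that
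is fully iterable in $W$. It has a real code in $W$, and the reply of any
of our strategies to that code lies in $W$. Hence by
Lemma~\ref{lem:game},
\[ \varphi\in t(N_W)\iff\text{I has a winning strategy in }
   G^n_\varphi(0). \]
The right side does not mention $W$. By (M1), $N_W$ is the same premouse
$N$ for all such $W$. A failure of $N$ would lie together with $x_1$ in a
closed model, contrary to Lemma~\ref{lem:nofail}.
\end{proof}

\subsection{$M_n^\#$ for Even $n$}

As in \cite{MSW20}, the tool at these levels is uniformization.

\begin{thm}\label{thm:even}
If $n$ is even, some $n$-candidate is $\omega_1$-iterable.
\end{thm}

\begin{proof}
Otherwise every $n$-candidate has a failure. The relation ``if $u$ codes
an $n$-candidate, then $v$ codes a failure of it'' is $\Sigma^1_{n+2}$,
and every $u$ is in its domain. By Theorem~\ref{thm:dst}(3) it is
uniformized by a total function $f$ with $\Sigma^1_{n+2}$ graph.
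Lemma~\ref{lem:closure}, applied to a function combining $F$ and $f$,
gives a closed model $W$ that contains $x_0$ and is closed under $f$. By
Theorem~\ref{thm:local}, some $n$-candidate $N$ is fully iterable in $W$.
It has a real code $u\in W$, and $f(u)\in W$ codes a failure of $N$. This
contradicts Lemma~\ref{lem:nofail}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorems~\ref{thm:odd} and~\ref{thm:even} derive $M_n^\#$ from
(H1)--(H3). The proof relativizes to any countable base $a$, coded by a
real $x$, if $\Pi^1_{n+1}(x)$ games are determined. One works above $x$
in the Turing degrees and allows $x$ as a parameter in $\TD$ and in the
games. The premouse $K$, the thick premice and the $n$-candidates are
taken over $a$, and the hulls in Lemma~\ref{lem:hull} include $a$. The
conclusion is that $M_n^\#(a)$ exists.

\begin{proof}[Proof of Theorem B]
We show by induction on $n\ge0$ that $\PI^1_{n+1}$ determinacy yields
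$M_n^\#(a)$ for every countable base $a$. For $n=0$ this is
Theorem~\ref{thm:md}(1). For $n\ge1$ the induction hypothesis gives (H1),
and (H3) holds relative to every real. It remains to check (H2).

Suppose that a $\SIGMA^1_{n+2}$ relation wellorders a set of reals in
type $\omega_1$. By Theorem~\ref{thm:dst}(2), its field contains a copy
of $2^\omega$, and its restriction to that copy has the Baire property.
The sections of this restriction are countable in one direction and
cocountable in the other. This contradicts the Kuratowski--Ulam theorem.
\end{proof}

\begin{proof}[Proof of Theorem A]
(H2) and (H3) are the hypotheses. The statement just proved derives (H1)
from $\PI^1_n$ determinacy. Now apply Theorem~\ref{thm:odd} or
Theorem~\ref{thm:even}. The resulting mouse is unique by
Lemma~\ref{lem:plaus}.
\end{proof}

\subsection{Applications}

Theorem~B and Theorem~\ref{thm:md}(3) give the transfer theorem of
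\cite{MSW20}. Its odd case is the theorem of Kechris and Woodin used
above.

\begin{cor}
For every $n\ge1$, $\PI^1_{n+1}$ determinacy implies
$\Game^{(n)}(\Diff\PI^1_1)$ determinacy.
\end{cor}

\begin{remark}
For even $n$, the proof of Theorem~A uses $\Pi^1_{n+1}$ determinacy only
for the Turing invariant set $B$ in Lemma~\ref{lem:TD}. So at these
levels it can be replaced by $\Pi^1_{n+1}$ Turing determinacy.
\end{remark}

\subsection{Open Problems}

It is conjectured in \cite{MSW20} that Theorem~A holds without the
hypothesis on $\omega_1$-sequences. Zhu \cite{Zh16} treats odd $n$. Our
argument does not settle the even case, since it needs that hypothesis to
obtain models of $\ZFC$ closed under $M_{n-1}^\#$.

\begin{thebibliography}{SchSt09}

\bibitem[Ha78]{Ha78} L. Harrington, \emph{Analytic determinacy and
$0^\#$}, J. Symbolic Logic 43 (1978), 685--693.

\bibitem[JSo70]{JSo70} R. B. Jensen and R. M. Solovay, \emph{Some
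applications of almost disjoint sets}, in: Mathematical Logic and
Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem[JS13]{JS13} R. B. Jensen and J. R. Steel, \emph{$K$ without the
measurable}, J. Symbolic Logic 78 (2013), 708--734.

\bibitem[Ka03]{Ka03} A. Kanamori, \emph{The Higher Infinite}, 2nd ed.,
Springer, 2003.

\bibitem[KS85]{KS85} A. S. Kechris and R. M. Solovay, \emph{On the
relative consistency strength of determinacy hypotheses}, Trans. Amer.
Math. Soc. 290 (1985), 179--211.

\bibitem[KW08]{KW08} A. S. Kechris and W. H. Woodin, \emph{The
equivalence of partition properties and determinacy}, in: The Cabal
Seminar, Vol.~I, Lecture Notes in Logic 31, 2008.

\bibitem[Ma70]{Ma70} D. A. Martin, \emph{Measurable cardinals and
analytic games}, Fund. Math. 66 (1970), 287--291.

\bibitem[Ma08]{Ma08} D. A. Martin, \emph{The largest countable this,
that, and the other}, in: The Cabal Seminar, Vol.~I, Lecture Notes in
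Logic 31, 2008.

\bibitem[MaSt89]{MaSt89} D. A. Martin and J. R. Steel, \emph{A proof of
projective determinacy}, J. Amer. Math. Soc. 2 (1989), 71--125.

\bibitem[MS94]{MS94} W. J. Mitchell and J. R. Steel, \emph{Fine Structure
and Iteration Trees}, Lecture Notes in Logic 3, Springer, 1994.

\bibitem[Mo09]{Mo09} Y. N. Moschovakis, \emph{Descriptive Set Theory},
2nd ed., Amer. Math. Soc., 2009.

\bibitem[MSW20]{MSW20} S. M\"uller, R. Schindler and W. H. Woodin,
\emph{Mice with finitely many Woodin cardinals from optimal determinacy
hypotheses}, J. Math. Logic 20 (2020), 1950013; arXiv:1902.05890.

\bibitem[Ne95]{Ne95} I. Neeman, \emph{Optimal proofs of determinacy},
Bull. Symbolic Logic 1 (1995), 327--339.

\bibitem[Ne02]{Ne02} I. Neeman, \emph{Optimal proofs of determinacy II},
J. Math. Logic 2 (2002), 227--258.

\bibitem[SchSt]{SchSt} R. Schindler and J. R. Steel, \emph{The Core Model
Induction}, book manuscript.

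\bibitem[SchSt09]{SchSt09} R. Schindler and J. R. Steel, \emph{The
self-iterability of $L[E]$}, J. Symbolic Logic 74 (2009), 751--779.

\bibitem[SzW26]{SzW26} F. Schlutzenberg and C. Watson, \emph{The cone
fixing the reals of $\HOD^{M_{2n}(x)}$}, arXiv:2611.06032, 2026.

\bibitem[St95]{St95} J. R. Steel, \emph{Projectively well-ordered inner
models}, Ann. Pure Appl. Logic 74 (1995), 77--104.

\bibitem[St96]{St96} J. R. Steel, \emph{The Core Model Iterability
Problem}, Lecture Notes in Logic 8, Springer, 1996.

\bibitem[St10]{St10} J. R. Steel, \emph{An outline of inner model
theory}, in: Handbook of Set Theory, Springer, 2010, 1595--1684.

\bibitem[StW16]{StW16} J. R. Steel and W. H. Woodin, \emph{$\HOD$ as a
core model}, in: The Cabal Seminar, Vol.~III, Lecture Notes in Logic 43,
2016.

\bibitem[Zh16]{Zh16} Y. Zhu, \emph{Lightface mice with finitely many
Woodin cardinals from optimal determinacy hypotheses}, arXiv:1610.02352,
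2016.

\end{thebibliography}

\end{document}
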